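\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\poly}{\mathrm{poly}}

\title{Recovering the Coordinates of a Percolated Hypercube\\ by Breadth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keep each edge of the hypercube on $n=2^d$ vertices independently with probability $p$, and erase the vertex labels. Buhai, Mazzali, and Wrzos-Kaminska (2026) showed that when $pd\gtrsim\log d$, the labels of all but a $1/\poly(d)$ fraction of the vertices can be recovered in polynomial time, up to a symmetry of the cube. Their proof uses the degree-$4$ sum-of-squares relaxation, a spectral concentration theorem, and a rounding algorithm from tensor decomposition.

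We give a short, elementary proof of their theorem. The algorithm picks a few random edges and, for each one, splits the vertices according to which endpoint is closer. This works because graph distance equals Hamming distance for almost all pairs of vertices, which follows from one second moment computation. The algorithm runs in expected time $O(n\log^4 n)$ and mislabels an $\e^{-\Omega(pd)}$ fraction of the vertices.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many random graph models attach a hidden label to each vertex, such as a community or a point in space, and let the labels govern which edges appear. The inference task is to read the labels back from the graph. This paper concerns a model of Kapralov, Trevisan, and Wrzos-Kaminska~\cite{KTW26} in which the labels are the points of the Boolean cube.

Let $Q_d$ be the graph on $\{\pm1\}^d$ in which two points are adjacent when they differ in one coordinate, and let $n=2^d$. A sample $G^*$ from the \emph{percolated hypercube} $Q_d(p)$ contains each edge of $Q_d$ independently with probability $p$. We observe a graph $G=(V,E)$ that is a copy of $G^*$ with its vertices arbitrarily renamed. The isomorphism $z:V\to\{\pm1\}^d$ from $G$ to $G^*$ is hidden, and the goal is to estimate it.

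Permuting or negating the coordinates of $z$ does not change what we observe. We therefore say that an estimate $\widehat z:V\to\{\pm1\}^d$ is \emph{correct on} $W\subseteq V$ if there are a permutation $\pi$ of $[d]$ and signs $\sigma\in\{\pm1\}^d$ such that
\[
\widehat z_{\pi(i)}(w)=\sigma_i z_i(w)\qquad\text{for all $w\in W$ and $i\in[d]$.}
\]
For $p\ge C\log d/d$, an exponential-time algorithm in~\cite{KTW26} is correct on all but a $1/\poly(d)$ fraction of $V$. That paper asked for a polynomial-time algorithm and suggested the sum-of-squares hierarchy as a route. Buhai, Mazzali, and Wrzos-Kaminska followed this route and proved the following.

\begin{theorem}[Theorem 1.2 of~\cite{BMW26}]
\label{thm:bmw}
There are an absolute constant $C$ and a $\poly(n)$-time algorithm such that, whenever $p\ge C\log d/d$, with probability $1-o_d(1)$ the algorithm's output on $G$ is correct on all but a $1/d^{O(1)}$ fraction of the vertices.
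\end{theorem}

Both papers characterize the coordinates as the sparsest balanced cuts of the cube. They must then control all sparse balanced cuts of $G$ at once, which is the source of their difficulty. But the coordinates also have a metric description: in $Q_d$, the vertices closer to one endpoint of an edge than to the other form one side of a coordinate cut. This suggests a question.

\begin{center}
\fbox{\parbox{0.85\linewidth}{\centering\itshape
Do the shortest-path distances of $G$ already reveal the hidden coordinates?}}
\end{center}

We show that they do. Logarithms are natural throughout.

\begin{theorem}[Main result]
\label{thm:main}
Let $d\ge4$ and $p\ge600\log d/d$, and set $\varepsilon=\e^{-pd/200}$. There is a randomized algorithm that is given only $G$ and, with probability at least $1-\varepsilon$, outputs an estimate $\widehat z$ that is correct on all but at most $\varepsilon n$ vertices. It runs in time $O(n\log^4 n)$ in expectation and $O(n^2\log^2 n)$ in the worst case.
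\end{theorem}

If $p\ge C\log d/d$ with $C\ge600$, then $\varepsilon\le d^{-C/200}$. So Theorem~\ref{thm:main} implies Theorem~\ref{thm:bmw}, with any desired exponent in the error. An error of the form $\e^{-\Theta(pd)}$ is the natural limit for $p\le1/2$: as noted in~\cite{KTW26}, isolated vertices cannot be classified, and their expected fraction is $(1-p)^d\ge\e^{-2pd}$.

The proof is self-contained. Its only probabilistic tools are the union bound and the inequalities of Markov and Cauchy--Schwarz.

\subsection{Related work}

\paragraph{Recovery from sparse cuts.}
The analysis in~\cite{KTW26} combines the Friedgut--Kalai--Naor (FKN) theorem with Karger's cut counting. The analysis in~\cite{BMW26}, which is the only earlier proof of Theorem~\ref{thm:bmw} that we know of, develops a sum-of-squares version of FKN and a spectral approximation of the sampled Laplacian, and then applies the rounding theorem of Ma, Shi, and Steurer~\cite{MSS16}. That work also certifies the structure of all near-minimum balanced cuts and proves a limitation of the degree-$2$ relaxation. We neither use nor reprove those results. We do share with both papers the plan of recovering $z$ one coordinate cut at a time.

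\paragraph{Partial cubes.}
Obtaining a coordinate by comparing distances to the two ends of an edge is a classical idea of Djokovi\'c~\cite{Djo73}; see also Winkler~\cite{Win84}. Implemented by breadth-first search, it underlies algorithms that label isometric subgraphs of the hypercube, such as Eppstein's~\cite{Epp11}. Our graph is far from isometric. When $p$ is small, most pairs at Hamming distance one are not adjacent in it, and Angel and Benjamini~\cite{AB07} study the resulting metric distortion. Our contribution is the observation that Djokovi\'c's rule needs only \emph{typical} distances to be correct, and that percolation preserves these.

\paragraph{Monotone paths in the percolated hypercube.}
Fill and Pemantle~\cite{FP93} proved that $\e/d$ is the critical probability for a path of length $d$ between two given antipodal vertices. Anastos, Diskin, Elboim, and Krivelevich~\cite{ADEK23} describe the longest monotone path on both sides of this threshold. Our Lemma~\ref{lem:half} is a crude form of these results, and the method of bounding a second moment through overlaps of paths is theirs. Giving up the sharp constant makes the proof a few lines long. We then amplify the success probability by overlaying independent samples, a standard device used for example by Bollob\'as and Thomason~\cite{BT87}.

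\subsection{Organization}

Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:distances} shows that most distances are preserved. Section~\ref{sec:recovery} gives the algorithm and proves Theorem~\ref{thm:main}.

\section{Technical overview}
\label{sec:overview}

\paragraph{Most distances survive.}
Two points at Hamming distance $k$ are joined by $k!$ shortest paths in $Q_d$, and their distance is unchanged as long as one of these paths survives. The expected number of survivors is $k!\,p^k\ge(pk/\e)^k$. A second moment computation shows that at rate $18/k$ there is a survivor with probability at least $1/2$. A sample at rate $p$ contains $\lfloor pk/18\rfloor$ independent samples at rate $18/k$, so it has no survivor with probability $\e^{-\Omega(pk)}$. A typical pair has $k\approx d/2$, and so only an $\e^{-\Omega(pd)}$ fraction of all pairs change their distance.

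\paragraph{From distances to coordinates.}
Suppose that $\{u,v\}$ is an edge of $G$ that flips coordinate $i$, and that the distances from $w$ to $u$ and to $v$ are both unchanged. Then $w$ is closer to $u$ exactly when $z_i(w)=z_i(u)$. Thus two breadth-first searches recover the $i$-th coordinate cut at every such $w$, although we do not know $i$.

We do this for $O(d^3)$ random edges, enough to meet every coordinate. Since $\poly(d)\cdot\e^{-\Omega(pd)}$ is small, almost every $w$ has the correct distance to \emph{all} of their endpoints. This is where we need $pd\gtrsim\log d$. Finally, different coordinate cuts are orthogonal, so duplicates are easy to recognize and discard.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Notation.}
We write $h(x,y)$ for the Hamming distance and $\dist_G$ for the shortest-path distance in $G$, which is $\infty$ between different components. The \emph{direction} of an edge of $Q_d$ is the coordinate that it flips, and the edges of $G$ inherit their directions through $z$. There are $n/2$ edges of $Q_d$ in each direction. For $f,g:V\to\{\pm1\}$, let $\langle f,g\rangle=\frac1n\sum_{w\in V}f(w)g(w)$. Since $z$ is a bijection, its coordinates $z_1,\dots,z_d$ are orthonormal. The renaming may depend on $G^*$, but not on the coins of the algorithm.

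\paragraph{Geodesics.}
A \emph{geodesic} from $x$ to $y$ is a path of length $h(x,y)$ from $x$ to $y$ in $Q_d$. It flips the differing coordinates once each in some order, so there are $h(x,y)!$ geodesics. We call an ordered pair $(x,y)$ \emph{stretched} if $\dist_{G^*}(x,y)\ne h(x,y)$. Because $G^*$ is a subgraph of $Q_d$, this happens exactly when $G^*$ contains no geodesic from $x$ to $y$. A pair $(u,w)\in V^2$ is stretched if $(z(u),z(w))$ is.

\begin{fact}[Djokovi\'c's rule]
\label{fact:rule}
If $\{x,x'\}$ is an edge of $Q_d$ in direction $i$, then $h(x',y)-h(x,y)=x_iy_i$ for every $y\in\{\pm1\}^d$.
\end{fact}

\begin{proof}
Coordinates other than $i$ contribute equally to the two distances. Coordinate $i$ contributes only to $h(x',y)$ if $y_i=x_i$, and only to $h(x,y)$ otherwise.
\end{proof}

\section{Distances in the percolated hypercube}
\label{sec:distances}

The goal of this section is the following estimate.

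\begin{lemma}[Most distances are preserved]
\label{lem:distances}
For every $d\ge1$ and $p\in[0,1]$, the expected number of stretched pairs in $G^*\sim Q_d(p)$ is at most $2\e^{-pd/60}n^2$.
\end{lemma}

We first bound how much geodesics overlap, then apply the second moment method, and finally amplify.

\begin{lemma}[Overlaps of geodesics]
\label{lem:overlap}
Let $\gamma$ be a geodesic of length $k$ from $x$ to $y$, and let $0\le j\le k$. At most $3^j(k-j)!$ geodesics from $x$ to $y$ share at least $j$ edges with $\gamma$.
\end{lemma}

\begin{proof}
We induct on $j$, for all $k\ge j$ at once. The case $j=0$ is the total count $k!$. Let $j\ge1$, write $\gamma=(x_0,\dots,x_k)$, and put $m=k-j$.

Consider a geodesic from $x$ to $y$ that shares at least $j$ edges with $\gamma$, and let $\{x_a,x_{a+1}\}$ be the first shared edge. Every step of a geodesic moves away from $x$, so this edge is crossed from $x_a$ to $x_{a+1}$. The part before it is one of the $a!$ geodesics from $x$ to $x_a$. The part after it is a geodesic of length $k-a-1$ from $x_{a+1}$ to $y$ that shares at least $j-1$ edges with $(x_{a+1},\dots,x_k)$. Hence $a\le m$, and by induction there are at most $3^{j-1}(m-a)!$ choices for the latter part. The total is at most
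\[
3^{j-1}\sum_{a=0}^m a!\,(m-a)!\;=\;3^{j-1}m!\sum_{a=0}^m\binom ma^{-1}\;\le\;3^j\,m!\,.
\]
The last step holds because the terms with $a\in\{0,m\}$ contribute at most $2$, and each term with $0<a<m$ is at most $1/m$.
\end{proof}

\begin{lemma}[A geodesic survives with constant probability]
\label{lem:half}
Let $h(x,y)=k\ge18$ and $q=18/k$. A sample from $Q_d(q)$ contains a geodesic from $x$ to $y$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $X$ count the geodesics from $x$ to $y$ in the sample, so that $\E X=k!\,q^k$. Two geodesics with exactly $j$ common edges are both present with probability $q^{2k-j}$. By Lemma~\ref{lem:overlap},
\[
\E X^2\le k!\sum_{j=0}^k3^j(k-j)!\,q^{2k-j}\,.
\]
For $1\le j\le k$ we have $k!/(k-j)!=\binom kj\,j!\ge(k/j)^j(j/\e)^j=(k/\e)^j$, and the resulting bound is trivial for $j=0$. Therefore
\[
\frac{\E X^2}{(\E X)^2}
\le\sum_{j=0}^k\Big(\frac3q\Big)^j\frac{(k-j)!}{k!}
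\le\sum_{j=0}^k\Big(\frac{3\e}{qk}\Big)^j
=\sum_{j=0}^k\Big(\frac{\e}{6}\Big)^j\le2\,.
\]
By Cauchy--Schwarz, $\Pr[X>0]\ge(\E X)^2/\E X^2\ge1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:distances}]
Fix $x,y$, and let $k=h(x,y)$ and $t=\lfloor pk/18\rfloor$. We claim that
\begin{equation}
\label{eq:pair}
\Pr[(x,y)\text{ is stretched}]\le2^{-t}\le2\cdot2^{-pk/18}\,.
\end{equation}
This is trivial if $t=0$. Otherwise $k\ge18$, and we set $q=18/k$. The union of $t$ independent samples from $Q_d(q)$ contains each edge independently with probability $1-(1-q)^t\le tq\le p$. We can therefore couple these samples with $G^*$ so that $G^*$ contains all of them. If $(x,y)$ is stretched, then none of them contains a geodesic from $x$ to $y$. By Lemma~\ref{lem:half} this has probability at most $2^{-t}$, which proves~\eqref{eq:pair}.

There are $n\binom dk$ ordered pairs at Hamming distance $k$. Summing~\eqref{eq:pair}, the expected number of stretched pairs is at most
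\[
2n\sum_{k=0}^d\binom dk2^{-pk/18}
=2n^2\Big(\frac{1+2^{-p/18}}2\Big)^d
\le2n^2\Big(1-\frac p{60}\Big)^d
\le2\e^{-pd/60}n^2\,.
\]
Here we used $2^{-p/18}\le1-p/30$, which holds at $p=0$ and $p=1$, and hence on $[0,1]$ by convexity.
\end{proof}

\section{Coordinate cut recovery with breadth-first search}
\label{sec:recovery}

The algorithm reads $d=\log_2|V|$ from its input and does not need to know $p$.

\begin{center}
\fbox{\parbox{0.92\linewidth}{
\textbf{Algorithm.}
\begin{enumerate}
\item Mark each edge of $G$ as a \emph{probe}, independently with probability $\rho=d^2/n$.
\item For each probe $\{u,v\}$, with its endpoints in either order, run breadth-first search from $u$ and from $v$, and define $f_{uv}:V\to\{\pm1\}$ by
\[
f_{uv}(w)=\begin{cases}+1&\text{if }\dist_G(u,w)<\dist_G(v,w)\,,\\-1&\text{otherwise.}\end{cases}
\]
\item Go through the probes in any order. Keep $f_{uv}$ if $|\langle f_{uv},g\rangle|<1/2$ for every $g$ kept so far. As soon as $d$ functions $f_1,\dots,f_d$ have been kept, output $\widehat z=(f_1,\dots,f_d)$. If this never happens, output an arbitrary estimate.
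\end{enumerate}}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $\rho\le1$ because $d\ge4$, and that $\varepsilon\le d^{-3}<1/4$. Let $T$ be the set of endpoints of probes, and let
\[
W=\{w\in V:\text{no pair $(u,w)$ with $u\in T$ is stretched}\}\,.
\]
We show that two events are likely, and that together they make the output correct on $W$.

\begin{claim}
\label{claim:directions}
With probability at least $1-\varepsilon/2$, there is a probe in every direction.
\end{claim}

\begin{proof}
Whatever the renaming, each edge of $Q_d$ survives and becomes a probe independently with probability $p\rho$. So the probability that some direction has no probe is at most
\[
d(1-p\rho)^{n/2}\le d\,\e^{-pd^2/2}\le d\,\e^{-2pd}\le\varepsilon/2\,,
\]
where we used $d\ge4$ and $\e^{pd}\ge2d$.
\end{proof}

\begin{claim}
\label{claim:W}
With probability at least $1-\varepsilon/2$, we have $|V\setminus W|\le\varepsilon n$.
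\end{claim}

\begin{proof}
The size of $V\setminus W$ is at most the number of stretched pairs $(u,w)$ with $u\in T$. Conditioning on $G$ and $z$ fixes the stretched pairs. Every vertex has degree at most $d$, so it lies in $T$ with conditional probability at most $d\rho=d^3/n$. Lemma~\ref{lem:distances} now gives
\[
\E|V\setminus W|\le\frac{d^3}n\cdot2\e^{-pd/60}n^2
=2d^3\e^{-pd/150}\cdot\varepsilon^2n\le\frac{\varepsilon^2n}2\,,
\]
since $\e^{-pd/150}\le d^{-4}$ and $d\ge4$. The claim follows from Markov's inequality.
\end{proof}

Assume that both events hold, which has probability at least $1-\varepsilon$. Let $\{u,v\}$ be a probe in direction $i$. For $w\in W$, neither $(u,w)$ nor $(v,w)$ is stretched, so Fact~\ref{fact:rule} gives $\dist_G(v,w)-\dist_G(u,w)=z_i(u)z_i(w)$. Hence
\begin{equation}
\label{eq:exact}
f_{uv}(w)=z_i(u)\,z_i(w)\qquad\text{for all }w\in W\,.
\end{equation}
In other words, on $W$ the function $f_{uv}$ equals $z_i$ up to a global sign.

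Now let $f$ and $g$ come from probes in directions $i$ and $j$. By~\eqref{eq:exact}, the $\pm1$-valued function $fg$ agrees with one of $\pm z_iz_j$ outside a set of at most $\varepsilon n$ vertices. Since $z_1,\dots,z_d$ are orthonormal,
\[
|\langle f,g\rangle|\ge1-2\varepsilon>\tfrac12\quad\text{if }i=j\,,
\qquad\qquad
|\langle f,g\rangle|\le2\varepsilon<\tfrac12\quad\text{if }i\ne j\,.
\]
Step 3 therefore keeps the first probe of each direction and no others. All $d$ directions occur, so by~\eqref{eq:exact} the output is correct on $W$.

It remains to bound the running time, counted in operations on $O(\log n)$-bit words. The graph has at most $nd/2$ edges, so Step 1 takes time $O(nd)$. Each probe costs $O(nd)$, for two searches and at most $d$ inner products. The number of probes is at most $\rho\cdot nd/2=d^3/2$ in expectation and at most $nd/2$ always. The total is $O(nd^4)$ in expectation and $O(n^2d^2)$ in the worst case.
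\end{proof}

\begin{remark}[Error in each coordinate]
The detailed form of Theorem~\ref{thm:bmw}, Theorem 6.1 of~\cite{BMW26}, asks that $\frac1n\sum_{w\in V}(f_{\pi(i)}(w)-\sigma_iz_i(w))^2\le d^{-10}$ for every $i\in[d]$. For our output the left-hand side is at most $4\varepsilon$, which is at most $d^{-10}$ once $p\ge2200\log d/d$.
\end{remark}

\begin{remark}[Bijective output]
To make $\widehat z$ a bijection, let one vertex keep each vector in its image, and give the unused vectors to the remaining vertices. The vertices of $W$ have distinct labels, so each vertex outside $W$ displaces at most one of them. The number of errors is then at most $2\varepsilon n$, and the $d$ cuts are exactly balanced and orthogonal, as in~\cite{KTW26}.
\end{remark}

\end{document}
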